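\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[left=3cm,top=3.5cm,bottom=3.5cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Mthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\p}{\partial}
\newcommand{\ld}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\tpi}{\frac{1}{2\pi\mathrm{i}}}
\DeclareMathOperator*{\res}{Res}
\allowdisplaybreaks[1]

\begin{document}

\title[Frobenius manifolds and the Whitham hierarchy of any genus]
{Infinite-dimensional Frobenius Manifolds for the Universal Whitham Hierarchy of Arbitrary Genus}
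\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinite-dimensional Frobenius manifolds on spaces of sectionally meromorphic functions on Riemann surfaces of any genus, with any number of poles and a jump across any system of disjoint closed curves. Their principal hierarchies contain Krichever's universal Whitham hierarchy of the same genus, and every local holomorphic solution of that hierarchy arises in this way. This extends the genus-zero theorems of Ma, Wu and Zuo to all genera.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
A Frobenius manifold of charge $d$, in the sense of Dubrovin \cite{Du}, has on each tangent space a commutative associative product $\circ$ with unity $e$ and a nondegenerate invariant symmetric form $\eta$. These satisfy three axioms:
\begin{itemize}
\item[(FM1)] $\eta$ is flat, and $\nabla e=0$ for its Levi-Civita connection $\nabla$;
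\item[(FM2)] $\nabla c$ is a symmetric $4$-tensor, where $c(X,Y,Z)=\eta(X\circ Y,Z)$;
\item[(FM3)] there is a vector field $E$ such that $\nabla\nabla E=0$, $\mathrm{Lie}_E(\circ)=\circ$ and $\mathrm{Lie}_E\,\eta=(2-d)\eta$.
\end{itemize}
Its loop space carries two compatible Poisson brackets and a family of commuting flows, the principal hierarchy.

Carlet, Dubrovin and Mertens \cite{CDM} found the first infinite-dimensional example. Its points are pairs of functions, meromorphic inside and outside a circle, and it underlies the dispersionless 2D Toda hierarchy \cite{CM}. Further examples appeared in \cite{WX,WZuo}, and Raimondo \cite{Ra} built one for the dispersionless KP equation from Schwartz functions.

The universal Whitham hierarchy of Krichever \cite{Kr} lives on the moduli space of curves of genus $g$ with marked points and local parameters. For $g=0$ and two marked points, Ma, Wu and Zuo \cite{MWZ1} constructed Frobenius manifolds $\M_{m,n}$ that induce its bihamiltonian structures found in \cite{WZ}. Ma \cite{Ma1} computed their principal hierarchies. The strongest result known to us is that of \cite{MWZ2}, which treats $g=0$ with several marked points. There the jump lies on the boundaries of disjoint discs, each containing exactly one pole, and it obeys a winding number condition.

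In positive genus the known Frobenius manifolds are finite-dimensional and describe reductions of the hierarchy \cite{Du,Kr,Fe}. The recent paper \cite{Ma2} studies Hurwitz spaces by means of the Cauchy kernel, and names infinite-dimensional Frobenius structures for higher-genus Whitham hierarchies as a direction for future work. The present paper constructs them.

\subsection{Main results}\label{sec-main}
Along an oriented curve, $f_+$ and $f_-$ denote the boundary values of $f$ from the left and the right, and $[f]=f_--f_+$. A function or differential is \emph{sectionally meromorphic} with respect to a system of curves if it is meromorphic off them and continues holomorphically across them from either side.

Fix integers $g,r\ge0$ and $n_0,\dots,n_r\ge1$. Let $\Gamma$ be a finite disjoint union of copies of $\mathbb{R}/2\pi\mathbb{Z}$, with parameter $s$. Let $\mH$ be the space of real-analytic functions $\Gamma\to\C$, and fix $\zeta\in\mH$ such that $d\zeta$ has no zeros. We consider the following data:
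\begin{itemize}
\item a compact Riemann surface $C$ of genus $g$ and a set $P=\{P_0,\dots,P_r\}$ of distinct marked points;
\item a real-analytic embedding $\iota:\Gamma\to C\setminus P$, whose image is also denoted by $\Gamma$;
\item disjoint oriented simple closed curves $A_1,\dots,A_g$ in $C\setminus(P\cup\Gamma)$, taken up to isotopy there, such that $C^\circ=C\setminus\bigcup_iA_i$ is connected;
\item a function $\ld$, sectionally meromorphic with respect to $\Gamma$, with a pole of order $n_j$ at each $P_j$, no other poles, and $[\ld]\circ\iota=\zeta$;
\item a branch $\chi_j$ of $\ld^{1/n_j}$ near each $P_j$.
\end{itemize}
Curves $A_i$ exist for every contour. One takes parallel copies of a maximal non-separating set of components of $\Gamma$, and one curve in each handle of $C\setminus\Gamma$. The surface $C^\circ$ is planar.

Next fix a rational number $\nu\in[0,1]$ and constants $\rho_0,\dots,\rho_r,\alpha_1,\dots,\alpha_g$, not all zero, as follows.
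\begin{itemize}
\item If $\nu>0$, then $\alpha_i=0$, and $\rho_j=0$ unless $\nu n_j\in\mathbb{Z}$. Put $\phi_j=\rho_j\chi_j^{\nu n_j}$.
\item If $\nu=0$, then $\sum_jn_j\rho_j=0$. Put $\phi_j=\rho_jn_j\log\chi_j$.
\end{itemize}
The \emph{primary differential} $dp$ is the differential that is holomorphic on $C\setminus P$, has the principal part of $d\phi_j$ at $P_j$, and has periods $\oint_{A_i}dp=\alpha_i$. We normalize its primitive on $C^\circ$ by
\begin{equation}\label{pexp}
p=\phi_j+\sum_{l\ge0}h_{j,l}\,\chi_j^{-l}\quad\text{near }P_j,\qquad h_{0,0}=0.
\end{equation}
The \emph{standard choice} is $\phi_0=\chi_0$ and $\phi_j=0$ for $j\ge1$, so that $\nu=1/n_0$. In genus zero it gives the coordinate $p=z$ of \cite{MWZ1,MWZ2}.

Let $\M$ be the set of isomorphism classes of the above data such that
\begin{itemize}
\item[(C1)] $\ld$ is not constant on any component of $C\setminus\Gamma$;
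\item[(C2)] $dp$ vanishes neither on $\Gamma$ nor at a zero of $d\ld$.
\end{itemize}
Put $L_0=\{1,\dots,n_0-1\}$ and $L_j=\{0,\dots,n_j\}$ for $j\ge1$. Let $v=(t,h,a,b)$ consist of
\begin{equation}\label{flat}
t=p\circ\iota,\qquad h_{j,l}\ \ (l\in L_j),\qquad a_i=\tpi\oint_{A_i}\ld\,dp,\qquad b_i=[p]_{A_i}.
\end{equation}
Then $v$ lies in $\mathbb{V}=\mH\oplus\C^N$, where $N=2g+r-1+\sum_jn_j$. (For $\nu=0$ the function $p$ has constant periods on $C^\circ\setminus P$. We fix its branches locally on $\M$, and $t$ lies in a fixed translate of $\mH$.) We write $\p_X$ for differentiation along a tangent vector $X$ at fixed $p$, and $f'=df/dp$.

\begin{Mthm}\label{main1}
For every genus $g$ and all choices above, $\M$ is a Frobenius manifold of charge $d=1-2\nu$, modelled on $\mathbb{V}$. The variables \eqref{flat} are flat coordinates, in which
\begin{equation}\label{eta}
\begin{split}
\eta(X,Y)={}&-\tpi\oint_\Gamma Xt\,Yt\,d\zeta+\sum_{j=0}^rn_j\sum_{l\in L_j}Xh_{j,l}\,Yh_{j,n_j-l}\\
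&+\sum_{i=1}^g(Xa_i\,Yb_i+Xb_i\,Ya_i).
\end{split}
\end{equation}
The product is that of Lemma~\ref{lem-prod} below. Moreover:
\begin{itemize}
\item[(i)] the unity satisfies $\p_e\ld=1-\epsilon\ld'$, where $\epsilon=\rho_0$ if $\nu=1$ and $\epsilon=0$ otherwise;
\item[(ii)] a potential exists locally, and for $\nu>0$ it is
\begin{equation}\label{F}
\mathcal{F}=\frac12\,\eta(v,\tilde v)+\frac{1}{2(1+\nu)}\sum_{j:\,\rho_j\ne0}n_j\rho_j\,h_{j,(2+\nu)n_j},
\end{equation}
with the periods $\tilde v$ given in \eqref{dual};
\item[(iii)] the Euler vector field is given by
\begin{equation}\label{E}
\begin{gathered}
Et=\nu t-\zeta\frac{dt}{d\zeta}+\kappa_0,\qquad Ea_i=(1+\nu)a_i,\qquad Eb_i=\nu b_i,\\
Eh_{j,l}=\Big(\nu+\frac{l}{n_j}\Big)h_{j,l}+\delta_{l,0}(\kappa_0-\kappa_j),
\end{gathered}
\end{equation}
where $\kappa_j=\rho_j$ if $\nu=0$ and $\kappa_j=0$ otherwise.
\end{itemize}
\end{Mthm}

The universal Whitham hierarchy and its Abelian integrals $\Om_I$ are recalled in Section~\ref{sec-whitham}. Put $\{f_1,f_2\}=f_1'\,\p_xf_2-f_2'\,\p_xf_1$.

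\begin{Mthm}\label{main2}
In every genus the following statements hold.
\begin{itemize}
\item[(i)] Every flow of the principal hierarchy of $\M$ has a Lax form $\p_T\ld=\{\Om,\ld\}$. Among these flows are those with $\Om=\Om_I$, for all integrals of the first, second and third kinds. Along them $(C,P_j,\chi_j,A_i)$ solves the universal Whitham hierarchy \eqref{W}.
\item[(ii)] The metric and the intersection form induce compatible Poisson brackets. The Whitham flows of the second kind satisfy the bihamiltonian recursion \eqref{recursion}.
\item[(iii)] Conversely, fix the $n_j$ and the primary differential. Every germ of a holomorphic solution of \eqref{W} comes, as in (i), from a solution of the corresponding flows on $\M$, for a suitable $\zeta$ on $r+1$ circles.
\end{itemize}
\end{Mthm}

The structures of \cite{MWZ1,MWZ2} are special cases (Remark~\ref{rem-compare}), and $\Gamma=\emptyset$ gives Dubrovin's structures on Hurwitz spaces. The hypotheses are weaker than before even for $g=0$. The jump may vanish, it obeys no winding number condition, the curves may be nested, and a region may contain any number of poles. For example, take $g=r=0$, one circle and the standard choice. Then $\M$ consists of pairs whose inner member is holomorphic, and \eqref{W} is the dispersionless KP hierarchy itself. A construction of this type for that hierarchy was asked for in \cite[Section 1.1]{MWZ1}.

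Several ingredients come from earlier work. The description of tangent vectors by differentials and the coordinates $h,a,b$ go back to \cite{Du,Kr}. The use of the inverse function of the jump as a flat coordinate is the idea of \cite{CDM}. A jump can also be viewed as a continuous distribution of the logarithmic singularities studied in \cite{FS,Fe}. Here we keep $\zeta$ fixed and let the contour move, which makes $t$ part of a genuine chart. We then characterize the product by one jump condition, so that each axiom reduces to a short computation on $\Gamma$.

\subsection{Organization}
Section~2 proves Main Theorem~\ref{main1} and Section~3 proves Main Theorem~\ref{main2}. Section~4 contains some remarks.

\section{The Frobenius manifold structure on $\M$}

\subsection{The tangent space}
We draw the $A_i$ as real-analytic curves avoiding the zeros of $dp$ and $d\ld$. Moving them only replaces the objects below by their analytic continuations. From now on ``sectionally meromorphic'' refers to $\Gamma\cup\bigcup_iA_i$. For such a differential $\om$ put
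\[
\mR(\om)=\sum_{j}\res_{P_j}\om+\tpi\sum_i\oint_{A_i}[\om].
\]
The residue theorem reads
\begin{equation}\label{resthm}
\mR(\om)+\sum_{Q\notin P}\res_Q\om+\tpi\oint_\Gamma[\om]=0.
\end{equation}

A family of data over a finite-dimensional complex manifold $B$ is \emph{holomorphic} if the pointed curves form a holomorphic family, $\iota$ extends holomorphically to a complex neighbourhood of $B\times\Gamma$, and $\ld$ and its continuations are meromorphic on the total space. A map $B\to\mH$ is holomorphic if it extends in the same way as $\iota$. Functions and tensors are holomorphic if they are so along all such families (cf.\ \cite{KM}). Every differentiation below can thus be performed in a finite-dimensional family.

\begin{lem}\label{lem-cousin}
Prescribe real-analytic jumps on $\Gamma$ and the $A_i$, and finitely many principal parts off these curves.
\begin{itemize}
\item[(a)] There is a unique sectionally meromorphic function with these data and a given constant term at $P_0$, provided the jump on each $A_i$ is prescribed only up to an additive constant.
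\item[(b)] If the data are those of a differential and satisfy \eqref{resthm}, there is a unique sectionally meromorphic differential $\om$ with these data and given periods $\oint_{A_i}\om_+$.
\end{itemize}
Both solutions depend holomorphically on parameters.
\end{lem}

\begin{proof}
This is classical \cite{Ro}. Local solutions define a class in $H^1(C,\mathcal{O})$ in case (a), and in $H^1(C,\Om^1)$ in case (b). By Serre duality, the first class vanishes exactly when it pairs to zero with every holomorphic differential. Adding a constant to the jump on $A_i$ changes this pairing by a corresponding multiple of the $A_i$-period. Holomorphic differentials correspond bijectively to their $A$-periods, so exactly one choice of constants works. In case (b) the only obstruction is \eqref{resthm}, and the solution is unique up to a holomorphic differential.

The solutions are given by integrals of the data against the normalized Cauchy kernel, together with normalized holomorphic differentials in case (b). These depend holomorphically on the curve. Principal parts can be traded for jumps on small circles, so poles are allowed to collide in a family.
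\end{proof}

Let $\mZ$ be the set of zeros of $dp$ in $C\setminus P$. A tangent vector $X$ to the base of a holomorphic family has three useful lifts. The lift $\p_X$ annihilates $p$ and is holomorphic off $P\cup\mZ$. The lift $D_X$ annihilates $\ld$ and is holomorphic off the zeros of $d\ld$, in particular near $P\cup\mZ$. For a function $f$ on $\Gamma$, we write $Xf$ for the derivative at fixed $s$. Thus
\begin{equation}\label{lifts}
D_X=\p_X-\frac{\p_X\ld}{\ld'}\,\p_p,\qquad \p_Xf=Xf-f'\,Xt,\qquad \p_X\zeta=-\zeta'\,Xt.
\end{equation}
Consider the differential
\[
\om_X=-\p_X\ld\,dp=D_Xp\,d\ld .
\]
By (C2), one of these two expressions is regular at any given point off $P$. From \eqref{pexp}, \eqref{flat} and \eqref{lifts} we get
\begin{equation}\label{coord}
\begin{gathered}
{}[\om_X]_\Gamma=Xt\,d\zeta,\qquad [\om_X]_{A_i}=Xb_i\,d\ld,\qquad \tpi\oint_{A_i}\om_X=-Xa_i,\\
\om_X=\sum_{l\ge0}Xh_{j,l}\,\chi_j^{-l}\,d\ld\quad\text{near }P_j .
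\end{gathered}
\end{equation}
Let $W$ be the space of sectionally meromorphic differentials $\om$ such that $\om$ has no poles off $P$, each $[\om]_{A_i}$ is a constant multiple of $d\ld$, and $\om/d\ld$ is holomorphic at each $P_j$ and vanishes at $P_0$. Then $\om_X\in W$.

\begin{lem}\label{lem-W}
Reading off $(Xt,Xh,Xa,Xb)$ from \eqref{coord} gives a linear bijection $W\to\mathbb{V}$. Moreover,
\begin{equation}\label{h0n}
\sum_{j=0}^rn_j\,Xh_{j,n_j}=\tpi\oint_\Gamma Xt\,d\zeta .
\end{equation}
\end{lem}

\begin{proof}
The differential $\chi_j^{-l}d\ld$ has a pole at $P_j$ exactly when $l\le n_j$. So an element of $\mathbb{V}$ prescribes all jumps, $A$-periods and principal parts, except the residue at $P_0$. That residue is determined by \eqref{resthm}, which becomes \eqref{h0n}. Now apply Lemma~\ref{lem-cousin}(b).
\end{proof}

\subsection{The flat metric}
Fix a point of $\M$. Let $\mN$ be the local moduli space of pointed curves with a jet of the local parameter $1/\chi_j$ at each $P_j$. The jet has order $n_j$ for $j\ge1$ and order $n_0+1$ for $j=0$. Such objects have no infinitesimal automorphisms, and $\mN$ is smooth with tangent space
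\[
H^1\Big(C,\;T_C\big(-P_0-\textstyle\sum_j(n_j+1)P_j\big)\Big),
\]
of dimension $N+g$. A point $\tau\in\mN$ fixes the principal parts of $\ld$ and its constant term at $P_0$. Since $\nu\le1$, it also fixes $p$. A point of $\M$ is therefore locally determined by $(\tau,\iota)$. We topologize $\M$ using $\tau$ and the $C^1$-topology for $\iota$, and give $\mH$ the $C^1$-topology as well.

\begin{prop}\label{prop-chart}
The map $v$ is a local homeomorphism onto open subsets of $\mathbb{V}$ (or of its translate). It identifies holomorphic families with holomorphic maps. Hence $X\mapsto\om_X$ identifies each tangent space of $\M$ with $W$.
\end{prop}

\begin{proof}
Let $(\tau,t)$ be close to its value at the fixed point, with $t$ of class $C^1$. Since $dp\ne0$ on $\Gamma$, there is a unique nearby embedding $\iota$ with $p\circ\iota=t$. The Cauchy integral in Lemma~\ref{lem-cousin}(a) gives a function $\ld$ with the expansions fixed by $\tau$, jump $\zeta$ on $\Gamma$, and some constant jumps $\beta_i$ on the $A_i$. Define $h,a,b$ as before, using $\ld_+$ on $A_i$. These quantities involve only values of $\ld$ away from $\Gamma$, so
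\[
\Psi:(\tau,t)\longmapsto(\beta,h,a,b)\in\C^{g+N}
\]
is holomorphic, with $t$ ranging over an open set of a Banach (affine) space. Conditions (C1) and (C2) are open. Hence the nearby points of $\M$ are the pairs with $t$ real-analytic and $\beta=0$. By the implicit function theorem, it suffices to show that $\p\Psi/\p\tau$ is injective at the fixed point.

Let $X$ lie in its kernel, with $Xt=0$. Formulae \eqref{coord} remain valid, except that $[\om_X]_{A_i}=Xb_i\,d\ld-X\beta_i\,dp$. Thus $\om_X$ has no jumps, zero $A$-periods, and no pole other than possibly a simple one at $P_0$. So $\om_X=0$, and $\p_X=D_X$ wherever both are defined. The lift $\p_X$ has no jump on $\Gamma$, and none on $A_i$ because $Xb_i=0$. The lift $D_X$ is holomorphic near $P\cup\mZ$ and annihilates each $1/\chi_j$. Together they form a global holomorphic lift of $X$ preserving the marked points and jets. The Kodaira--Spencer class of $X$ therefore vanishes, so $X=0$.
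\end{proof}

We define $\eta$ by \eqref{eta}. It is constant in the chart $v$, and it has no kernel because $d\zeta\ne0$. Its Levi-Civita connection $\nabla$ is ordinary differentiation in this chart. Substituting \eqref{coord} shows that
\begin{equation}\label{etares}
\eta(X,Y)=-\tpi\oint_\Gamma Xt\,Yt\,d\zeta-\mR\Big(\frac{\om_X\om_Y}{d\ld}\Big).
\end{equation}

\subsection{The Frobenius algebra structure}
Call a sectionally meromorphic function \emph{admissible} if its poles lie in $P\cup\mZ$. The next lemma is used repeatedly.

\begin{lem}\label{lem-vanish}
Suppose that $\p_V\ld+\ld'L=0$, where $V$ is a tangent vector and $L$ is admissible with $[L]_\Gamma=0$. Then $L=0$ and $V=0$.
\end{lem}

\begin{proof}
We have $L=\om_V/d\ld$. So $L$ is also holomorphic on $P\cup\mZ$, vanishes at $P_0$, and has constant jumps on the $A_i$. Lemma~\ref{lem-cousin}(a) gives $L=0$, and then $\om_V=0$.
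\end{proof}

\begin{lem}\label{lem-prod}
For tangent vectors $X,Y$ there are a unique tangent vector $X\circ Y$ and a unique admissible function $K=K(X,Y)$ such that
\begin{equation}\label{prod}
\p_X\ld\,\p_Y\ld=\p_{X\circ Y}\ld+\ld'K,\qquad [K]_\Gamma=\zeta'\,Xt\,Yt .
\end{equation}
Both are symmetric and bilinear in $X,Y$, and holomorphic on $\M$.
\end{lem}

\begin{proof}
Put $q=\p_X\ld\,\p_Y\ld/\ld'$. The first equation says that $\om_{X\circ Y}=(K-q)\,d\ld$. This differential lies in $W$ exactly when $K-q$ is holomorphic on $P\cup\mZ$, vanishes at $P_0$, and has constant jumps on the $A_i$. Together with the second equation, these are the data of Lemma~\ref{lem-cousin}(a).
\end{proof}

Put $u=\ld_+\circ\iota$. Since $\zeta$ is fixed, $\p_X\ld_\pm=Xu-\ld_\pm'Xt$ for both signs. By \eqref{prod}, the function
\[
w=K_\pm+Xu\,Yt+Yu\,Xt-\ld_\pm'\,Xt\,Yt
\]
does not depend on the sign, and $\p_{X\circ Y}\ld_\pm=Xu\,Yu-\ld_\pm'w$. As $[\ld']=\zeta'\ne0$, it follows that
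\begin{equation}\label{boundary}
(X\circ Y)u=Xu\,Yu,\qquad (X\circ Y)t=K_\pm+Xu\,Yt+Yu\,Xt-\ld_\pm'\,Xt\,Yt .
\end{equation}
Now set
\[
S(X,Y,Z)=K(X\circ Y,Z)+K(X,Y)\,\p_Z\ld .
\]
Substituting $K_\pm$ from \eqref{boundary} and $\p_Z\ld_\pm=Zu-\ld'_\pm Zt$, we find
\begin{equation}\label{jumpS}
[S]_\Gamma=\zeta'\big(Xu\,Yt\,Zt+Xt\,Yu\,Zt+Xt\,Yt\,Zu-(\ld_+'+\ld_-')\,Xt\,Yt\,Zt\big).
\end{equation}
This jump is symmetric in $X,Y,Z$.

\begin{prop}\label{prop-alg}
The product is associative, and $S$ is symmetric. The vector field $e$ with $\om_e=\epsilon\,d\ld-dp$ is a unity, and $\nabla e=0$.
\end{prop}

\begin{proof}
Two applications of \eqref{prod} give
\[
\p_X\ld\,\p_Y\ld\,\p_Z\ld=\p_{(X\circ Y)\circ Z}\ld+\ld'S(X,Y,Z).
\]
Subtract the same identity with $X,Y,Z$ permuted. By \eqref{jumpS} and Lemma~\ref{lem-vanish}, both $(X\circ Y)\circ Z$ and $S$ are symmetric.

Near $P_j$ we have $\om_e/d\ld=\epsilon-d\phi_j/d\ld+O(\chi_j^{-n_j-1})$. So $\om_e\in W$, and $eh_{j,l}$ is constant for $l\in L_j$. Also $et=\epsilon$, $ea_i=\alpha_i/2\pi\mathrm{i}$ and $eb_i=0$. Hence $\nabla e=0$. Finally, \eqref{prod} holds with $e\circ Y=Y$ and $K(e,Y)=-\epsilon\,\p_Y\ld$.
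\end{proof}

\subsection{The symmetric 3-tensor}

\begin{prop}\label{prop-c}
The tensor $c(X,Y,Z)=\eta(X\circ Y,Z)$ is symmetric, and
\[
c(X,Y,Z)=\Big(\mR+\sum_{Q\in\mZ}\res_Q\Big)\frac{\om_X\om_Y\om_Z}{dp\,d\ld}-\tpi\oint_\Gamma[S(X,Y,Z)]\,dp .
\]
\end{prop}

\begin{proof}
With $K$ and $q$ as in Lemma~\ref{lem-prod}, formula \eqref{etares} reads
\[
c(X,Y,Z)=-\tpi\oint_\Gamma[K(X\circ Y,Z)]\,dp-\mR(K\om_Z)+\mR(q\,\om_Z).
\]
The function $K-q$ is holomorphic on $\mZ$. So \eqref{resthm}, applied to $K\om_Z$, gives
\[
-\mR(K\om_Z)=\sum_{Q\in\mZ}\res_Q\,q\,\om_Z-\tpi\oint_\Gamma[K\,\p_Z\ld]\,dp .
\]
This proves the formula, and symmetry follows from \eqref{jumpS}.
\end{proof}

\subsection{The potential function}
For Hurwitz spaces, the next identity is the one behind the open WDVV equations \cite{Al,Ma2}.

\begin{lem}\label{lem-hess}
For all vector fields $X,Y$,
\begin{equation}\label{hess}
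\p_X\p_Y\ld-\p_{\nabla_XY}\ld=K(X,Y)'.
\end{equation}
If $X,Y$ are constant, then
\begin{equation}\label{hess2}
D_XD_Yp\,d\ld=-d\,(D_{X\circ Y}p),\qquad XYh_{j,l+n_j}=\frac{l}{n_j}\,(X\circ Y)h_{j,l}\quad(l\ge0).
\end{equation}
\end{lem}

\begin{proof}
Both sides of \eqref{hess} are tensorial, so take $X,Y$ constant. By \eqref{lifts}, $D_XD_Yp\,d\ld=dq-\p_X\p_Y\ld\,dp$. Hence the differential
\[
\theta=dK-\p_X\p_Y\ld\,dp=d(K-q)+D_XD_Yp\,d\ld
\]
has two expressions. The first shows that $\theta$ has no poles off $P\cup\mZ$. It shows that $[\theta]_\Gamma=0$, since $\p_X\p_Y\zeta=(\zeta'\,Xt\,Yt)'$ by \eqref{lifts}. It also gives $\oint_{A_i}\theta_+=-2\pi\mathrm{i}\,XYa_i=0$.

The second expression shows that $\theta$ is holomorphic on $\mZ$, and that $[\theta]_{A_i}=XYb_i\,d\ld=0$. All $h_{j,l}$ with $l\le n_j$ are affine in $v$; for $h_{0,n_0}$ this follows from \eqref{h0n}. Therefore
\begin{equation}\label{decay}
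D_XD_Yp=O(\chi_j^{-n_j-1})\quad\text{near }P_j,
\end{equation}
and $\theta$ is holomorphic on $P$. Thus $\theta=0$. Since $K-q=D_{X\circ Y}p$, this gives \eqref{hess} and the first identity in \eqref{hess2}. The second is its expansion at $P_j$.
\end{proof}

\begin{prop}\label{prop-pot}
The tensor $\nabla c$ is symmetric, and a potential exists locally.
\end{prop}

\begin{proof}
Let $X,Y,Z$ be constant. Apply $\p_Z$ to \eqref{prod}, use \eqref{hess}, and add the identity $\p_Z\ld\,\p_X\p_Y\ld=\p_Z\ld\,K(X,Y)'$. The result is
\[
\sum_{\mathrm{cyclic}}\p_X\ld\,\p_Y\p_Z\ld-S(X,Y,Z)'=\p_{\nabla_Z(X\circ Y)}\ld+\ld'\,\p_ZK(X,Y).
\]
The left side is symmetric. So is the jump
\[
[\p_ZK(X,Y)]_\Gamma=\p_Z(\zeta'\,Xt\,Yt)=-(\zeta'\,Xt\,Yt\,Zt)'.
\]
By Lemma~\ref{lem-vanish}, $\nabla_Z(X\circ Y)$ is symmetric. With Proposition~\ref{prop-c} this proves the first claim. On a convex chart put
\[
\mathcal{F}(v_0+y)=\frac12\int_0^1(1-\sigma)^2\,c_{v_0+\sigma y}(y,y,y)\,d\sigma .
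\]
The Poincar\'e lemma on each finite-dimensional affine subspace through $v_0$ gives $\nabla^3\mathcal{F}=c$.
\end{proof}

Suppose now that $\nu>0$, so that $p$ is single-valued on $C^\circ$. Define $\tilde v=(\tilde t,\tilde h,\tilde a,\tilde b)$ by
\begin{equation}\label{dual}
\begin{gathered}
\tilde t(s)=\int_{P_0}^{\iota(s)}\ld\,dp,\qquad \tilde h_{j,0}=\int_{P_0}^{P_j}\ld\,dp,\qquad \tilde h_{j,l}=\frac{n_j}{l}\,h_{j,l+n_j}\quad(l\ge1),\\
\tilde a_i=\tpi\oint_{A_i}\frac{\ld^2}{2}\,dp,\qquad \tilde b_i=\int_{B_i}\ld\,dp .
\end{gathered}
\end{equation}
The paths lie in $C^\circ$, vary continuously, and cross $\Gamma$ at fixed values of $s$. The path $B_i$ runs from a point on the left side of $A_i$ to the same point on the right side. On each component of $\Gamma$, the path to $\iota(s)$, $0\le s\le2\pi$, goes to $\iota(0)$ and then follows the left side. At $P_j$ we take the finite part, that is, the constant term of the expansion in $\chi_j$ and $\log\chi_j$. The expression $\eta(v,\tilde v)$ means \eqref{eta} with $v,\tilde v$ in place of $Xv,Yv$, integrating over $[0,2\pi]$ on each component.

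\begin{prop}\label{prop-F}
The function \eqref{F} satisfies $\nabla^3\mathcal{F}=c$.
\end{prop}

\begin{proof}
Let $X,Y,Z$ be constant. We first show that
\begin{equation}\label{dualhess}
XY\tilde v=(X\circ Y)v .
\end{equation}
For $\tilde a_i$, and for $\tilde h_{j,l}$ with $l\ge1$, this follows from \eqref{hess2}. For the other components, move the paths off $\mZ$ and split them into arcs where they cross $\Gamma$. Let $Q$ be an end of an arc and put $z=p(Q)$. By \eqref{hess}, $XY\!\int\ld\,dp$ is the difference between the values at the two ends of
\[
K(X,Y)+\p_X\ld\,Yz+\p_Y\ld\,Xz+\ld'\,Xz\,Yz+\ld\,XYz .
\]
If $Q=\iota(s)$ with $s$ fixed, this equals $(X\circ Y)z$ by \eqref{boundary}. If $Q$ moves with $\ld(Q)$ fixed, it equals
\[
K-q+\ld\,D_XD_Yp=(X\circ Y)z+\ld\,D_XD_Yp .
\]
The last term tends to zero as $Q\to P_j$, by \eqref{decay}, and it has the same value at both ends of $B_i$. This proves \eqref{dualhess}. Consequently
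\[
XYZ\,\eta(v,\tilde v)=3c(X,Y,Z)+(\nabla_Zc)(v,X,Y).
\]

Next, \eqref{resthm} applied to $p\,\om_X$ gives $\eta(v,X)=-\sum_jn_j\rho_j\,Xh_{j,(1+\nu)n_j}$. By \eqref{hess2}, the function $G=(1+\nu)^{-1}\sum_jn_j\rho_jh_{j,(2+\nu)n_j}$ then satisfies $XYG=-c(v,X,Y)$. So
\[
XYZ\,G=-c(X,Y,Z)-(\nabla_Zc)(v,X,Y).
\]
Since $2\mathcal{F}=\eta(v,\tilde v)+G$, the proposition follows.
\end{proof}

\subsection{The Euler vector field}
Put $\om_E=(\nu p+\kappa_0)\,d\ld-\ld\,dp$. By \eqref{pexp} this differential lies in $W$, and \eqref{coord} shows that $E$ has the components \eqref{E}. The lift $\hat E=\p_E+(\nu p+\kappa_0)\p_p$ satisfies
\begin{equation}\label{Ehat}
\hat E\ld=\ld,\qquad \hat E\zeta=\zeta,\qquad [\hat E,\p_X]=\p_{[E,X]},\qquad [\hat E,\p_p]=-\nu\,\p_p .
\end{equation}

\begin{prop}\label{prop-E}
The vector field $E$ satisfies (FM3) with $d=1-2\nu$.
\end{prop}

\begin{proof}
The components \eqref{E} are affine in $v$, so $\nabla\nabla E=0$. Substituting them into \eqref{eta} gives $\mathrm{Lie}_E\,\eta=(1+2\nu)\eta$. For the first term one uses $-\oint_\Gamma\zeta\,d(Xt\,Yt)=\oint_\Gamma Xt\,Yt\,d\zeta$.

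Apply $\hat E$ to \eqref{prod}. By \eqref{Ehat} we obtain $\p_V\ld+\ld'L=0$, where
\begin{align*}
V&=[E,X\circ Y]-[E,X]\circ Y-X\circ[E,Y]-X\circ Y,\\
L&=(\hat E-1-\nu)K(X,Y)-K([E,X],Y)-K(X,[E,Y]).
\end{align*}
Since $[K(X,Y)]_\Gamma=\p_X\zeta\,\p_Y\zeta/\zeta'$, the relations \eqref{Ehat} also give $[L]_\Gamma=0$. Hence $V=0$ by Lemma~\ref{lem-vanish}.
\end{proof}

\subsection{Proof of Main Theorem 1}
Proposition~\ref{prop-chart} provides the flat charts. Lemma~\ref{lem-prod} and Propositions~\ref{prop-alg} and \ref{prop-c} give the Frobenius algebras, (FM1) and (i). Propositions~\ref{prop-pot} and \ref{prop-F} give (FM2) and (ii). Proposition~\ref{prop-E} gives (FM3) and (iii). \qed

\begin{rem}\label{rem-compare}
A point $(a,\hat a)$ of a manifold in \cite{MWZ1,MWZ2} is a point of $\M$ with $g=0$, $p=z$, $\ld_-=a$, $\ld_+=\hat a$ and $\zeta=a-\hat a$. Since $\zeta'\ne0$, a holomorphic family through this point becomes locally a family in $\M$, once the contour is moved so as to keep $\zeta$ fixed. Formula \eqref{eta} is then their metric in their flat coordinates.

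To compare the products, let $\Pi_\pm$ be their Cauchy projections. In their notation take $X=(\xi,\hat\xi)$ and $Y=\eta(\om,\hat\om)$, so that $\p_Y\zeta=\zeta'(\Pi_-\hat\om-\Pi_+\om)$. Their formula for $X\circ Y$ \cite[Section 2.3]{MWZ2} is the first equation of \eqref{prod} with
\begin{align*}
K_-&=\xi\,\Pi_-(\om+\hat\om)-\Pi_-(\om\xi+\hat\om\hat\xi),\\
K_+&=-\hat\xi\,\Pi_+(\om+\hat\om)+\Pi_+(\om\xi+\hat\om\hat\xi).
\end{align*}
Here $[K]=(\xi-\hat\xi)(\Pi_-\hat\om-\Pi_+\om)=\zeta'\,Xt\,Yt$, so the products agree. The Euler fields agree because $\p_E\ld=\ld-z\ld'/n_0$.
\end{rem}

\section{Proof of Main Theorem 2}

\subsection{The universal Whitham hierarchy}\label{sec-whitham}
Consider curves $(C,P_j,\chi_j,A_i)$, where now $1/\chi_j$ is an arbitrary holomorphic local parameter at $P_j$. These data determine $p$ as in Section~\ref{sec-main}. They also determine the following Abelian integrals $\Om_I$, each with zero constant term at $P_0$ and no singularities other than those listed:
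\begin{itemize}
\item $\Om_i$ for $1\le i\le g$, with $d\Om_i$ holomorphic and $\oint_{A_k}d\Om_i=\delta_{ik}$;
\item $\Om_{j,l}$ for $l\ge1$, with singular part $\chi_j^l$ at $P_j$ and zero $A$-periods;
\item $\Om_{j,0}$ for $j\ge1$, with singular parts $\log\chi_j$ at $P_j$ and $-\log\chi_0$ at $P_0$, and zero $A$-periods.
\end{itemize}
We consider finitely many times at once. Let $\mathcal{I}$ be any finite set of indices containing $(0,1)$ and $1,\dots,g$. Given a holomorphic family of such curves over a polydisc with coordinates $x$ and $T_I$, $I\in\mathcal{I}$, put
\[
\varpi=\delta p\wedge\delta x+\sum_{I\in\mathcal{I}}\delta\Om_I\wedge\delta T_I ,
\]
where $\delta$ is the differential on the total space. The universal Whitham hierarchy \cite{Kr} is the system
\begin{equation}\label{W}
[\varpi]_{A_i}=0,\qquad \varpi\wedge\varpi=0,\qquad \varpi\wedge\delta\chi_j=0 .
\end{equation}
The first equation says that $\varpi$ is single-valued. With $p$ as the coordinate on the curve, the other two give the zero-curvature and Lax equations
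\[
\p_{T_I}\Om_J-\p_{T_J}\Om_I=\{\Om_I,\Om_J\},\qquad \p_{T_I}\chi_j=\{\Om_I,\chi_j\}.
\]
For the standard choice $p=\Om_{0,1}$, and one identifies $x$ with $T_{0,1}$.

\subsection{The principal hierarchy}\label{sec-principal}
We work in a small convex chart $\mathcal{U}\subset\M$. A \emph{chain} is a sequence of vector fields $Y_0,Y_1,\dots$ such that
\begin{equation}\label{chain}
\nabla_XY_k=X\circ Y_{k-1}\quad\text{for all }X,\qquad Y_{-1}=0 .
\end{equation}
Then $Y_k$ is the gradient of $\eta(e,Y_{k+1})$, so chains are the gradients of the coefficients of Dubrovin's deformed flat coordinates. The principal hierarchy consists of the flows
\[
v_T=Y_k\circ v_x=(Y_{k+1})_x
\]
for all chains. Two flows $v_T=Y_k\circ v_x$ and $v_{T^*}=Y^*_l\circ v_x$ commute, because both mixed derivatives equal $(Y_k\circ Y_l^*\circ v_x)_x$. Two chains with the same $Y_0$ differ by a chain shifted by one step. So it suffices to construct one chain for each constant field $Y=Y_0$; every flow is then a finite sum of the resulting ones.

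Let $C'=C^\circ\setminus(\Gamma\cup P)$. The periods of $\om_Y$ on $C'$ are constant on $\mathcal{U}$. For loops around $P_j$ and along $A_i$ this follows from \eqref{coord} and \eqref{h0n}. For loops along either side of a component of $\Gamma$ it follows from the residue theorem, since that component separates the planar surface $C^\circ$. These loops generate $H_1(C')$.

Let $\Om^{(0)}$ be a multivalued primitive of $-\om_Y$ on $C'$. We fix, continuously over $\mathcal{U}$, a branch near each $P_j$ and along each side of each curve. Jumps and expansions refer to these branches. Call $\Om^{(0)}$ a \emph{seed} if its constant term at $P_0$, and its jump on $\Gamma$ as a function of $s\in\mathbb{R}$, are constant on $\mathcal{U}$.

Every $Y$ has a seed. Indeed, $d[\Om^{(0)}]=-Yt\,d\zeta$ is constant on $\mathcal{U}$. The components of $C'$ and of $\Gamma$ are the vertices and edges of a tree, so the integration constants can be adjusted one at a time.

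A seed determines the following data, all constant on $\mathcal{U}$.
\begin{itemize}
\item Near $P_j$ we have $\Om^{(0)}=\psi_j+(\text{holomorphic})$, where $\psi_j$ is a linear combination of $\log\ld$ and $\chi_j,\dots,\chi_j^{n_j}$. We include the constant term at $P_0$ in $\psi_0$.
\item On each component of $\Gamma$ put $f_-=\frac{s}{2\pi}\oint d\Om^{(0)}_-$ and $f_+=f_--[\Om^{(0)}]$. Then $\Om^{(0)}_--f_-=\Om^{(0)}_+-f_+$ is periodic in $s$.
\end{itemize}
Let $\p_\ld^{-1}$ denote termwise integration in $\ld$ without constant term. For $k\ge1$ define $\Om^{(k)}$ by four conditions:
\begin{itemize}
\item[(a)] $\Om^{(k)}-\ld^k\Om^{(0)}/k!$ is single-valued and sectionally meromorphic, with poles only in $P$;
\item[(b)] $\Om^{(k)}-\p_\ld^{-k}\psi_j$ is holomorphic at $P_j$, and vanishes there if $j=0$;
\item[(c)] $[\Om^{(k)}]_{A_i}+Yb_i\,\ld^{k+1}/(k+1)!$ is constant along $A_i$;
\item[(d)] $[\Om^{(k)}]_\Gamma=(f_-\ld_-^k-f_+\ld_+^k)/k!$.
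\end{itemize}
For the difference in (a), the logarithms in (b) cancel, and (c) and (d) prescribe single-valued jumps. So $\Om^{(k)}$ exists and is unique by Lemma~\ref{lem-cousin}(a). The four conditions also hold for $k=0$. Put $\Om^{(-1)}=0$.

\begin{prop}\label{prop-lax}
The differentials $\om_{Y_k}=\Om^{(k-1)}d\ld-d\Om^{(k)}$ define a chain with $Y_0=Y$. For every $X$,
\begin{equation}\label{lax}
\p_{X\circ Y_k}\ld=(\Om^{(k)})'\,\p_X\ld-\ld'\,\p_X\Om^{(k)},\quad\text{that is,}\quad D_{X\circ Y_k}\,p=D_X\Om^{(k)}.
\end{equation}
In particular, the flow $v_T=Y_k\circ v_x$ is $\p_T\ld=\{\Om^{(k)},\ld\}$.
\end{prop}

\begin{proof}
Consider the $1$-form $\vartheta=\delta\Om^{(k)}-\Om^{(k-1)}\delta\ld$ on the total space. It is single-valued, by (a) and the constancy of the periods of $\om_Y$. Its restriction to the curve is $-\om_{Y_k}$, which lies in $W$ by (b) and (c). The same conditions show that $D_X\Om^{(k)}\,d\ld$ lies in $W$. We write this differential as $\om_V$, so that $\p_V\ld$ is the right side of the first formula in \eqref{lax}.

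The function $K=\vartheta(\p_X)=\p_X\Om^{(k)}-\Om^{(k-1)}\p_X\ld$ is admissible. Also $\p_{Y_k}\ld=\vartheta(\p_p)=(\Om^{(k)})'-\Om^{(k-1)}\ld'$. Hence
\[
\p_X\ld\,\p_{Y_k}\ld=\p_V\ld+\ld'K .
\]
To find $[K]_\Gamma$, note that $r_k=\Om^{(k)}_\pm-f_\pm\ld_\pm^k/k!$ does not depend on the sign, by (d). With $r_{-1}=0$ we get
\[
\vartheta_\pm=\delta r_k+\frac{\ld_\pm^k}{k!}\,\delta f_\pm-r_{k-1}\,\delta\ld_\pm .
\]
Since $f_\pm$ and $\zeta$ depend only on $s$, we have $[\vartheta]=w\,\delta\zeta$ for some function $w$. Evaluating on $\p_p$ gives $w=-Y_kt$. Evaluating on $\p_X$ then gives $[K]_\Gamma=\zeta'\,Xt\,Y_kt$. By Lemma~\ref{lem-prod}, $V=X\circ Y_k$ and $K=K(X,Y_k)$. This proves \eqref{lax}. Finally, \eqref{hess} yields
\[
\p_{\nabla_XY_k}\ld=\p_X\p_{Y_k}\ld-K'=(\Om^{(k-1)})'\,\p_X\ld-\ld'\,\p_X\Om^{(k-1)}=\p_{X\circ Y_{k-1}}\ld,
\]
which is \eqref{chain}.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}(i)]
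The Lax form follows from Proposition~\ref{prop-lax}. By \eqref{coord}, the following functions are seeds: the constant $1$ (with $Y=0$), the $\Om_i$, and the $\Om_{j,l}$ with $l\le n_j$ and $(j,l)\ne(0,n_0)$. A seed $\Om_{j,l}$ with $l\ge1$ gives nonzero multiples of $\Om_{j,l+kn_j}$, and the seed $1$ gives $\Om_{0,kn_0}/k!$ for $k\ge1$. So for every $I$ there is a member $V_I$ of a chain with
\begin{equation}\label{VI}
D_{X\circ V_I}\,p=D_X\Om_I .
\end{equation}
Along the flows $v_{T_I}=V_I\circ v_x$ we obtain
\[
D_{T_I}p=D_x\Om_I,\qquad D_{T_I}\Om_J=D_{V_I\circ V_J\circ v_x}\,p=D_{T_J}\Om_I .
\]
In the coordinates $(\ld,x,T)$ this means that
\[
\varpi=\delta\ld\wedge\Big(\frac{dp}{d\ld}\,\delta x+\sum_I\frac{d\Om_I}{d\ld}\,\delta T_I\Big),
\]
which implies all the equations \eqref{W}.
\end{proof}

\subsection{The bihamiltonian structure}
Let $R$ be the constant operator $RX=(1+\nu)X-\nabla_XE$. We represent differentials of functionals on loops in $\mathcal{U}$ by their gradients with respect to $\int\eta\,dx$. The operators of hydrodynamic type attached to the metric and the intersection form \cite{Du} are then
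\[
\mathcal{P}_1\xi=\xi_x,\qquad \mathcal{P}_2\xi=E\circ\xi_x+v_x\circ R\xi .
\]

\begin{prop}
The operator $\mathcal{P}_2-z\mathcal{P}_1$ is Poisson for every $z\in\C$. For $l\ge1$,
\begin{equation}\label{recursion}
\begin{gathered}
v_{T_{j,l}}=\mathcal{P}_1\operatorname{grad}H_{j,l+n_j}=\mathcal{P}_2\operatorname{grad}H_{j,l},\\
H_{j,l}=-\frac{n_j}{l}\int\Big(\res_{P_j}\chi_j^l\,dp\Big)dx=-n_j\int h_{j,l}\,dx .
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
For constant $X,Y,Z$, the axioms (FM2) and (FM3) give
\begin{equation}\label{cE}
Z\,c(E,X,Y)=c(Z,RX,Y)+c(Z,X,RY).
\end{equation}
Hence $\mathcal{P}_2$ is skew-symmetric. Second derivatives of the functionals therefore cancel in the Jacobi identity, and it suffices to check it on linear functionals $\int\eta(\xi_i(x),v)\,dx$. The bracket of the first two is
\[
\int\big(c(E,\xi_1,\xi_{2,x})+c(v_x,\xi_1,R\xi_2)\big)\,dx .
\]
By \eqref{cE}, (FM2) and integration by parts, its gradient is $\xi_{12}=R\xi_1\circ\xi_{2,x}-\xi_{1,x}\circ R\xi_2$. The cyclic sums of $\xi_{12}\circ\xi_{3,x}$ and of $\xi_{12}\circ R\xi_3$ vanish by commutativity and associativity. This proves the Jacobi identity. The same argument applies with $E-ze$ in place of $E$.

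Write $V=V_{j,l}$ and $\Om=\Om_{j,l}$. By Section~\ref{sec-principal}, $\om_V=\Xi\,d\ld-d\Om$. Here $\Xi=\frac{l}{n_j}\Om_{j,l-n_j}$ if $l>n_j$, $\Xi=1$ if $(j,l)=(0,n_0)$, and $\Xi=0$ otherwise. In \eqref{etares} the terms containing $\Xi$ cancel, by \eqref{resthm} applied to $\Xi\,\om_X$. What remains is
\begin{equation}\label{grad}
\eta(V,X)=\mR(D_Xp\,d\Om)=-l\,Xh_{j,l}.
\end{equation}
Thus $\operatorname{grad}H_{j,l}=\frac{n_j}{l}V$. The successor of $V$ in its chain is $\frac{n_j}{l+n_j}V_{j,l+n_j}$, which gives the first equality in \eqref{recursion}.

For the second, \eqref{chain} gives $E\circ V_x=v_x\circ\nabla_EV$, so
\[
\mathcal{P}_2V=v_x\circ\big([E,V]+(1+\nu)V\big).
\]
The lift $\hat E$ is holomorphic off $P\cup\mZ$ and has no jump on $\Gamma$. Near $P\cup\mZ$ and the $A_i$ it equals $D_E+\ld\,\p_\ld$. Therefore $(\hat E-l/n_j)\Om$ has no poles, no jump on $\Gamma$, constant jumps on the $A_i$, and a zero at $P_0$. It vanishes by Lemma~\ref{lem-cousin}(a). Likewise $\hat E\,\Xi=(l/n_j-1)\Xi$. Applying $\hat E$ to $\p_V\ld=\Om'-\Xi\ld'$ and using \eqref{Ehat}, we get $[E,V]=(l/n_j-1-\nu)V$. Hence $\mathcal{P}_2V=\frac{l}{n_j}V\circ v_x$, as required.
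\end{proof}

This proves Main Theorem~\ref{main2}(ii).

\subsection{Lifting solutions of the Whitham hierarchy}
\begin{proof}[Proof of Main Theorem \ref{main2}(iii)]
Take a holomorphic solution of \eqref{W} over a small polydisc. Let $\mathcal{C}^*$ be its total space with the marked sections removed, and let $C^*=C\setminus P$ be the central fibre. The marked sections form a relatively ample divisor, so $\mathcal{C}^*$ is Stein. The form $\varpi$ is a closed holomorphic $2$-form on $\mathcal{C}^*$ with $\varpi\wedge\varpi=0$.

By Riemann--Roch, $d\Om_{0,1},d\Om_1,\dots,d\Om_g$ have no common zero on $C^*$. So no nonzero vector tangent to $C^*$ lies in $\ker\varpi$. It follows that $\ker\varpi$ defines a holomorphic foliation of codimension two near $C^*$, and that the bundle map
\[
T\mathcal{C}^*|_{C^*}\longrightarrow T^*C^*,\qquad \xi\longmapsto\varpi(\xi,\cdot)|_{C^*},
\]
is surjective.

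By the Gunning--Narasimhan theorem \cite{GN}, every open Riemann surface carries a holomorphic function without critical points. Let $f$ be such a function on $C^*$. By Cartan's Theorem B there is a holomorphic vector field $\xi$ on $\mathcal{C}^*$ with $\varpi(\xi,\cdot)|_{C^*}=df$.

Choose small disjoint discs $\Delta_j=\{|\chi_j|>\mathrm{const}\}$ around the $P_j$, away from the $A_i$, with $dp\ne0$ on their boundaries. Let $O$ be a relatively compact open subset of $C^*$ containing $C\setminus\bigcup_j\Delta_j$. Flowing $O$ along $\xi$ for small complex time gives an embedded surface $\Sigma\cong O\times(\text{disc})$. Since $df\ne0$, the form $\varpi$ is nondegenerate on $\Sigma$, so $\Sigma$ is transverse to the foliation. Extend $f$ to $\Sigma$ by the projection to $O$, and then to a tubular neighbourhood of $\Sigma$ by making it constant along the local leaves. We obtain a holomorphic function $\tilde f$ with $\varpi\wedge\delta\tilde f=0$, defined on a neighbourhood of $C\setminus\bigcup_j\Delta_j$ in $\mathcal{C}^*$.

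Put $\ld=\chi_j^{n_j}$ inside the discs and $\ld=\varepsilon\tilde f$ outside. For small $\varepsilon\ne0$, the jump $\varepsilon f-\chi_j^{n_j}$ has no critical point on $\p\Delta_j$. Parametrize these circles and let $\zeta$ be this jump on the central fibre. On nearby fibres define $\iota$ by $[\ld]\circ\iota=\zeta$, using the implicit function theorem. Conditions (C1) and (C2) hold, because $d\ld$ has no zeros and $dp\ne0$ on the contour. We thus have a holomorphic family in $\M$ with the given $(C,P_j,\chi_j,A_i)$.

On both sides of the contour $\varpi\wedge\delta\ld=0$. The coefficient of $\delta p\wedge\delta x\wedge\delta T_I$ in this equation is $\p_{T_I}\ld-\{\Om_I,\ld\}$. A tangent vector $X$ is determined by $\p_X\ld$, so \eqref{VI} gives $v_{T_I}=V_I\circ v_x$ for all $I\in\mathcal{I}$.
\end{proof}

Applied to constant solutions, this shows that every pointed curve with local parameters occurs in some $\M$. In particular, there are nonempty infinite-dimensional examples for all $g$, $r$, $n_j$ and all the primary differentials considered here.

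\section{Concluding remarks}

We have constructed Frobenius manifolds for the universal Whitham hierarchy in all genera, together with their principal hierarchies and bihamiltonian structures. We note two further consequences.

First, by \eqref{prod} and \eqref{boundary}, the maps $X\mapsto Xu(s)$ for $s\in\Gamma$, and $X\mapsto\p_X\ld(Q)$ for zeros $Q$ of $d\ld$, are characters of the tangent algebra. If these zeros are simple and $\ld'_\pm\ne0$ on $\Gamma$, the characters separate tangent vectors, by Lemma~\ref{lem-vanish} with $L=-\p_X\ld/\ld'$. In this sense $\M$ is semisimple at such points.

Second, by \eqref{VI} and \eqref{grad}, the function $-\res_{P_j}\chi_j^l\,d\Om_I$ has gradient $V_{j,l}\circ V_I$. It is therefore a two-point function of the principal hierarchy, up to an additive constant. Up to sign, these residues are the expressions given in \cite{Kr} for second derivatives of the logarithm of the Whitham tau function. This bears on the comparison of tau functions proposed at the end of \cite{MWZ1}.

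Our results concern convergent local parameters and integrals normalized by their $A$-periods. We have not treated formal local parameters, the real-normalized version of the hierarchy, or dispersive deformations.

\end{document}
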